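\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{{\bf R}}
\newcommand{\sphere}[1]{{\bf S}^{#1}}
\newcommand{\bd}{\partial}
\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\reg}{\Omega_{\rm reg}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Sharp rigidity of constant heat flow on smooth manifolds
\footnote{Classification AMS 2020: 58J35, 35N25, 53C24, 35B60\newline
Keywords: heat equation, overdetermined problems, isoparametric tubes, unique continuation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
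\maketitle

\begin{abstract}
A Riemannian manifold, initially at temperature one, is cooled by holding its boundary at temperature zero. Savo proved that, if the manifold is compact and analytic, the heat flow is constant along the boundary at all times exactly when the manifold is an isoparametric tube. We remove both hypotheses: a complete smooth manifold has constant heat flow if and only if it is an isoparametric tube or an isoparametric half-cylinder. We then determine how far the overdetermined condition can be weakened on compact manifolds. Constancy at the times of a set $T$ forces an isoparametric tube if and only if $\sum_{t\in T}t=\infty$. Constancy on an open part of the boundary forces the parallel hypersurfaces to have constant mean curvature over that part; but in dimension at least three, global rigidity can fail if any nonempty open set is left out.
\end{abstract}

\section{Main results}

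A boundary value problem with one condition too many is solvable only on special domains, and one would like to know which. The model answer is Serrin's theorem \cite{Se}: a bounded Euclidean domain whose torsion function has constant normal derivative is a ball. Parabolic conditions which characterize balls can be found in \cite{MS}, \cite{CMS}, \cite{CP}. On a general Riemannian manifold Serrin's condition is too flexible to yield a similar description. Savo \cite{S1}, \cite{S2} found that its parabolic version, the \emph{constant flow property}, does yield one when the manifold is compact and the metric is real analytic.

Here we obtain the classification for all complete smooth manifolds with boundary. We also ask at how many times, and at how many boundary points, the condition has to be imposed. Section \ref{defs} contains the definitions and Section \ref{earlier} the earlier results. The classification is stated in Section \ref{mainsec}, and the two further questions are answered in Section \ref{sharpsec}.

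\subsection{Constant flow, tubes and half-cylinders}\label{defs}

Throughout, $(\Omega,g)$ is a connected Riemannian manifold of dimension $n\geq2$ with nonempty boundary, complete as a metric space. The metric and the boundary are $C^\infty$. We write $\Delta=-\operatorname{div}\nabla$, and $\nu$ is the inner unit normal.

A \emph{temperature} is a bounded smooth function $u(t,x)=u_t(x)$ on $(0,\infty)\times\Omega$ such that
\begin{equation}\label{temp}
\bd_tu+\Delta u=0,\qquad u_t|_{\bd\Omega}=0,\qquad u_t\to1\ \text{ in $L^1_{\rm loc}(\Omega)$ as $t\to0$}.
\end{equation}
Its \emph{heat flow} is the function $\bd_\nu u_t$ on $\bd\Omega$. A compact manifold has exactly one temperature. A noncompact one may have several.

\begin{defi}
Let $\Gamma\subseteq\bd\Omega$ be open. We say that $\Omega$ has {\rm constant flow on $\Gamma$} if there is a temperature $u$ such that $\bd_\nu u_t$ is constant on $\Gamma$ for each $t>0$. When $\Gamma=\bd\Omega$, this is the {\rm constant flow property}.
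\end{defi}

The constant depends on $t$, but not on the component of $\Gamma$. The same convention applies to mean curvatures below.

\begin{defi}\label{iso}
{\rm a)} $\Omega$ is an {\rm isoparametric tube} if there are a connected, properly embedded submanifold $P$ without boundary and a number $R\in(0,\infty)$ such that the normal exponential map of $P$ is a diffeomorphism from the closed normal disc bundle of radius $R$ onto $\Omega$, and each hypersurface $\{\dist(\cdot,P)=r\}$, $0<r\leq R$, has constant mean curvature.

{\rm b)} $\Omega$ is an {\rm isoparametric half-cylinder} if the normal exponential map of the boundary is a diffeomorphism $[0,\infty)\times\bd\Omega\to\Omega$, and each hypersurface parallel to $\bd\Omega$ has constant mean curvature.
\end{defi}

For compact $\Omega$, part a) is the notion used in \cite[Section 2.1]{S2}. In $\R^n$, the products $B^k\times\R^{n-k}$ with a closed ball are isoparametric tubes. Half-spaces, and the exteriors of these products for $k\geq2$, are isoparametric half-cylinders.

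\subsection{Some comments on earlier results}\label{earlier}

Shklover \cite{Sh} used isoparametric hypersurfaces to produce solutions of overdetermined problems. In the opposite direction, Savo \cite{S1} showed that on a compact manifold with the constant flow property, the mean curvature of the parallel hypersurfaces has constant normal derivatives of all orders along $\bd\Omega$. This led to the following classification.

\begin{thm}[{\cite[Theorem 7]{S2}}]\label{savo}
A compact analytic manifold with smooth boundary has the constant flow property if and only if it is an isoparametric tube.
\end{thm}

The ``if'' part is proved in \cite{S2} for smooth metrics. The proof of the ``only if'' part needs analyticity, because it starts from the small-time expansion of the heat flow, which sees only the Taylor series of the metric at the boundary.

Later results inherit this hypothesis. It appears in the description of the critical domains of the heat content in \cite{S3}. It also appears in the work of Cavallina and Pinamonti \cite{CP}, who impose constant flow only along a sequence of times. They prove that any infinite set of times characterizes balls among smooth bounded Euclidean domains. On manifolds, they pass from a sequence accumulating away from zero to the constant flow property, and then apply Theorem \ref{savo} if the metric is analytic. For unbounded domains, the small-time expansion was established by Bisterzo and Savo \cite{BS}.

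\subsection{Main theorem}\label{mainsec}

\begin{thm}\label{main}
A complete smooth manifold with boundary has the constant flow property if and only if it is an isoparametric tube or an isoparametric half-cylinder. In particular, a compact smooth manifold has the constant flow property if and only if it is an isoparametric tube.
\end{thm}

No assumption is made on curvature or volume growth, and the boundary may be noncompact. The theorem rests on a local statement. For $y\in\bd\Omega$ put $\Phi(r,y)=\exp_y(r\nu(y))$, and let $c(y)\in(0,\infty]$ be the cut distance, that is, the supremum of the $r$ such that $\dist(\Phi(r,y),\bd\Omega)=r$.

\begin{thm}\label{local}
Suppose that $\Omega$ has constant flow on the open set $\Gamma\subseteq\bd\Omega$. Then, for every $r\geq0$, the hypersurface $\{\Phi(r,y):y\in\Gamma,\ c(y)>r\}$ has constant mean curvature.
\end{thm}

By \cite[Theorem 1]{S3}, on a smooth bounded domain each of the two criticality conditions below is equivalent to the constant flow property. So analyticity can be dropped from that classification too.

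\begin{cor}
For a smooth bounded domain in a complete smooth Riemannian manifold, the following are equivalent: it is critical for the heat content at every time; it is critical for every exit time moment; it is an isoparametric tube. Criticality refers to volume preserving deformations.
\end{cor}

\subsection{Fewer times vs.\ fewer points}\label{sharpsec}

The sets of times which suffice for rigidity can be described exactly.

\begin{thm}\label{times}
Let $n\geq2$ and $T\subseteq(0,\infty)$.

{\rm a)} If $\sum_{t\in T}t=\infty$, then every compact smooth $n$-manifold whose heat flow is constant on the boundary at each time $t\in T$ is an isoparametric tube.

{\rm b)} If $\sum_{t\in T}t<\infty$, there is a compact smooth $n$-manifold whose heat flow is constant on the boundary at each time $t\in T$, and which is not an isoparametric tube. If $n\geq3$, its boundary can be taken connected.
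\end{thm}

For example, the times $1/k$ suffice and the times $1/k^2$ do not, although both sequences suffice for Euclidean domains by \cite{CP}.

In the space variable, no open set of points can be spared. Thus the hypothesis of Theorem \ref{local} does not imply the conclusion of Theorem \ref{main}, even when the boundary is compact and connected.

\begin{thm}\label{partial}
Let $n\geq3$, let $\Omega$ be the complement of an open ball in $\R P^n$, and let $D$ be any nonempty open subset of $\bd\Omega=\sphere{n-1}$. There is a smooth metric on $\Omega$ for which the heat flow is constant on $\bd\Omega\setminus D$ at every time, but $\Omega$ is not an isoparametric tube.
\end{thm}

\subsection{Method and organization of the paper}

To prove Theorem \ref{local} we pass from heat to waves. A unit step applied at the boundary produces a wave front of amplitude $\theta^{-1/2}$, where $\theta$ is the volume density in normal coordinates. We superpose time translates and time reflections of this wave so as to obtain the Cauchy data of a constant. Since the flow is constant, one superposition works at all points of $\Gamma$. By Tataru's unique continuation theorem \cite{Ta}, the superposition is constant on a region which just reaches the front. Hence $\theta$ is constant there.

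Steering a wave to a constant state is a classical device in one-dimensional inverse problems, see Sondhi and Gopinath \cite{SG}. Combining such controls with unique continuation and geometric optics is the idea of Belishev's boundary control method \cite{Be}, \cite{KKL}.

Section \ref{suff} proves the ``if'' part of Theorem \ref{main}. Section \ref{rigid} proves Theorem \ref{local} and the ``only if'' part. Theorems \ref{times} and \ref{partial} are proved in Sections \ref{timesec} and \ref{partsec}. Five technical lemmas are proved in the Appendix.

\section{Tubes and half-cylinders have constant flow}\label{suff}

\subsection{Normal coordinates}

Let $\rho=\dist(\cdot,\bd\Omega)$. We recall some standard facts; see \cite{Sak} for noncompact boundaries. The cut distance $c$ is continuous. Every $x\in\Omega$ equals $\Phi(\rho(x),y)$ for some $y$ with $c(y)\geq\rho(x)$. The map $\Phi$ is a diffeomorphism from $\{0\leq r<c(y)\}$ onto an open dense set $\reg$ of full measure. Each point of $\reg$ has a unique shortest path to the boundary.

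On $\reg$ we use the coordinates $(r,y)$, so that $\rho=r$. The Riemannian measure is $\theta(r,y)\,dr\,dy$, where $dy$ is the measure of $\bd\Omega$ and $\theta(0,y)=1$. Moreover
\begin{equation}\label{split}
\Delta=-\bd_r^2-\frac{\theta'}{\theta}\,\bd_r+\Delta^T,
\end{equation}
where $\theta'=\bd_r\theta$ and $\Delta^T$ is the Laplacian of the level sets of $r$. These level sets have mean curvature $-\theta'/((n-1)\theta)$.

A function is \emph{radial} if it does not depend on $y$. So the conclusion of Theorem \ref{local} says that $\theta$ is radial over $\Gamma$. In both cases of Definition \ref{iso}, $\theta$ is radial.

With our signs, Green's formula reads
\begin{equation}\label{green}
\int_\Omega(\phi\Delta f-f\Delta\phi)=\int_{\bd\Omega}(\phi\,\bd_\nu f-f\,\bd_\nu\phi).
\end{equation}

\subsection{A radial temperature}

\begin{prop}\label{converse}
Isoparametric tubes and half-cylinders have the constant flow property.
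\end{prop}

\begin{proof}
It is enough to find a radial temperature. On a half-cylinder, solve $\bd_tf=\theta^{-1}(\theta f')'$ on $[0,j]$ with initial value $1$ and zero boundary values. As $j\to\infty$ these solutions increase to a solution $0\leq f\leq1$ on the half-line, and $f(t,\rho)$ is a temperature.

On a tube we average over the parallel hypersurfaces, as in \cite{S2}. Here $c\equiv R$, and $\theta(r)$ is comparable to a nonnegative power of $R-r$, so that $\int_r^R\theta\leq C\theta(r)$. Let $L$ be the self-adjoint operator on $L^2((0,R),\theta\,dr)$ given by the form $\int_0^Rf'^2\theta$ on all $f$ of finite energy with $f(0)=0$. The form is Markovian, so $f_t=e^{-tL}1$ takes values in $[0,1]$. The function $u_t=f_t\circ\rho$ is smooth off $P$ and has the required initial and boundary values.

Let $\phi$ be smooth with compact support in the interior, and put $\bar\phi(r)=\int_{\bd\Omega}\phi(\Phi(r,y))\,dy$. Green's formula on $\{\rho>r\}$ gives $\theta(r)\bar\phi'(r)=\int_r^R\overline{\Delta\phi}\,\theta$. By Fubini's theorem,
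$$
\int_0^Rf'\bar\phi'\,\theta=\int_0^Rf\,\overline{\Delta\phi}\,\theta
$$
for every $f$ in the form domain. Thus $L\bar\phi=\overline{\Delta\phi}$, and $\frac{d}{dt}\int_\Omega u_t\phi=-\int_\Omega u_t\Delta\phi$. So $u$ solves the heat equation across $P$ in the sense of distributions, and is smooth there.
\end{proof}

\section{Rigidity for smooth metrics}\label{rigid}

Let $s$ denote the time variable of the wave equation, and let $\Box=\bd_s^2+\Delta$. For $h\in C_c^\infty(0,\infty)$, let $W^h$ be the smooth solution of
$$
\Box W^h=0\ \text{ on }\R\times\Omega,\qquad W^h(s,\cdot)|_{\bd\Omega}=h(s),\qquad W^h=0\ \text{ for }s\leq0.
$$
The proof has four steps. In the first two, $\Omega$ has constant flow on $\Gamma$.

\medskip
\noindent{\bf Step 1.} {\it $\bd_\nu W^h(s,\cdot)$ is constant on $\Gamma$, for all $h$ and $s$.}

\medskip
\noindent{\bf Step 2.} {\it $\theta$ and all the $W^h$ are radial on $\{(r,y):y\in\Gamma,\ r<c(y)\}$.}

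\medskip
This proves Theorem \ref{local}. In the last two steps $\Gamma=\bd\Omega$, and $R=\sup\rho=\sup c$.

\medskip
\noindent{\bf Step 3.} {\it $c\equiv R$. In particular, if $R=\infty$ then $\Omega$ is an isoparametric half-cylinder.}

\medskip
\noindent{\bf Step 4.} {\it If $R<\infty$, then $\Omega$ is an isoparametric tube around $P=\rho^{-1}(R)$.}

\medskip
Together with Proposition \ref{converse}, these steps prove Theorem \ref{main}.

\subsection{Some preliminary results}

Given a smooth source and smooth Dirichlet data which vanish for $s\leq0$, the wave equation has a unique smooth solution vanishing for $s\leq0$. This solution vanishes at $(s,x)$ unless the support of the data contains a point $(s',x')$ with $s'+\dist(x',x)\leq s$. See \cite[Chapter 2]{KKL} for compact manifolds. The complete case follows from this finite speed of propagation, since closed balls are compact.

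The first lemma describes the waves just behind their front. It is proved in Appendix \ref{appfront}.

\begin{lemma}\label{front}
Let $U\subseteq\bd\Omega$ be open and relatively compact, and let $0<r_1<\min_{\bar U}c$. There are $\epsilon>0$ and a smooth function $A(s,r,y)$ on
$$
\{0\leq r\leq r_1,\quad 0\leq s-r\leq\epsilon,\quad y\in U\}
$$
such that $\Box A=0$, $A(r,r,y)=\theta(r,y)^{-1/2}$ and, on this set, for all $h$,
\begin{equation}\label{conv}
W^h(s,r,y)=\int_0^{s-r}h'(\tau)A(s-\tau,r,y)\,d\tau.
\end{equation}
\end{lemma}

The following theorem takes the place of analyticity.

\begin{thm}[Tataru \cite{Ta}; see also \cite{RZ}, \cite{KKL}]\label{tataru}
Let $\Box$ be the wave operator of a smooth metric independent of $s$. Let $Z$ be a $C^2$ solution of $\Box Z=0$ near a point, and let $\varphi$ be a smooth function with $\abs{\bd_s\varphi}<\abs{\nabla\varphi}$ at that point. If $Z$ vanishes on one side of the level set of $\varphi$ through the point, then $Z$ vanishes near the point.
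\end{thm}

We use it through the following consequence, proved in Appendix \ref{appuc}. The set $U$ does not shrink.

\begin{lemma}\label{uc}
Let $dr^2+g_r$ be a smooth metric on $[0,\ell]\times U$, and let $Z$ be a smooth solution of $\Box Z=0$ on $\{r\geq0,\ \abs s+r\leq\ell\}\times U$. If $Z=\bd_rZ=0$ on $r=0$, then $Z\equiv0$.
\end{lemma}

\subsection{Proof of Step 1}

Fix $\psi\in C_c^\infty(\Gamma)$ with $\int\psi=0$, and $k\in C_c^\infty(0,\infty)$. Let $w$ be the wave with boundary value $k(s)\psi(y)$ which vanishes for $s\leq0$. It has compact support in space on bounded time intervals. Put $N(s)=\int_{\bd\Omega}\bd_\nu w(s)$. We first show that $N=0$.

Let $u$ be a temperature with constant flow on $\Gamma$, and let $\phi=w(s)$. Then $\int_{\bd\Omega}\phi\,\bd_\nu u_t=0$, so \eqref{green} gives
\begin{equation}\label{weak}
\frac d{dt}\int_\Omega u_t\phi=-\int_\Omega u_t\Delta\phi.
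\end{equation}
For $\lambda>0$ put $v_\lambda=1-\lambda^2\int_0^\infty e^{-\lambda^2t}u_t\,dt$. These functions are bounded uniformly in $\lambda$. The Laplace transform of \eqref{weak} is
$$
\int_\Omega v_\lambda(\Delta\phi+\lambda^2\phi)=\int_\Omega\Delta\phi=N(s).
$$
Hence $I(s)=\int_\Omega v_\lambda w(s)$ satisfies $-I''+\lambda^2I=N$ and $I(0)=I'(0)=0$. It follows that
$$
G(\lambda):=\int_0^se^{\lambda(s-\tau)}N(\tau)\,d\tau=-I'(s)-\lambda I(s).
$$

Fix $s>0$. The right-hand side is $O(1+\lambda)$ for $\lambda>0$. The function $G$ is entire of exponential type, and bounded for $\re\lambda\leq0$. Apply the Phragm\'en--Lindel\"of principle to $G(\lambda)/(1+\lambda)$ in the first and fourth quadrants. It gives $G=O(1+\abs\lambda)$ in the whole plane, so $G$ is a polynomial. Since $G(\lambda)\to0$ as $\lambda\to-\infty$, we get $G=0$. Therefore $N=0$.

Now apply \eqref{green} to $w(\tau)$ and $W^h(s-\tau)$, and integrate over $\tau\in\R$. The interior terms cancel after integration by parts in $\tau$, leaving
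$$
\int_\R k(\tau)\int_{\bd\Omega}\psi\,\bd_\nu W^h(s-\tau)\,dy\,d\tau=\int_\R h(s-\tau)N(\tau)\,d\tau=0.
$$
As $k$ and $\psi$ are arbitrary, Step 1 follows.

\subsection{Proof of Step 2}

Let $U$ be an open, relatively compact subset of $\Gamma$, not necessarily connected, and let $0<r_1<\min_{\bar U}c$. Since $c$ is continuous, it suffices to prove the assertion on $[0,r_1]\times U$. Let $A$ and $\epsilon$ be given by Lemma \ref{front}. Let $r_0\in[0,r_1]$ be the largest number such that $\theta$ is radial on $[0,r_0]\times U$.

\medskip
\noindent{\bf Claim 1.} {\it $W^h$ and $\bd_rW^h$ are radial on $\R\times[0,r_0]\times U$. Moreover $A(s,r_0,y)$ and $\bd_rA(s,r_0,y)$ do not depend on $y\in U$.}

\medskip
If $r_0=0$, the first assertion is Step 1. If $r_0>0$, solve
$$
w_{rr}+\frac{\theta'(r)}{\theta(r)}w_r=w_{ss}\qquad\text{on }\R\times[0,r_0],
$$
with the Cauchy data of $W^h$ at $r=0$. These data depend only on $s$, by Step 1. The problem has a smooth solution, because the equation is hyperbolic with respect to $r$. By \eqref{split}, $w$ is a radial solution of $\Box w=0$. Lemma \ref{uc}, applied to the time translates of $W^h-w$, gives $W^h=w$. This proves the first assertion.

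Since $h$ is arbitrary, \eqref{conv} now shows that $A(s,r_0,y)$ is independent of $y$. The same then follows for $\bd_rA$ from
\begin{equation}\label{convr}
\bd_rW^h(s,r,y)=-h'(s-r)\theta(r,y)^{-1/2}+\int_0^{s-r}h'(\tau)\,\bd_rA(s-\tau,r,y)\,d\tau.
\end{equation}

\medskip
\noindent{\bf Claim 2.} {\it $r_0=r_1$.}

\medskip
Suppose that $r_0<r_1$. Translate both $s$ and $r$ by $r_0$, so that the level $r_0$ becomes $r=0$. By Claim 1,
$$
\alpha(s)=A(s,0,y),\qquad\beta(s)=\bd_rA(s,0,y)
$$
are smooth functions of $s\in[0,\epsilon]$ alone, and $\alpha(0)>0$.

Let $0<\ell\leq\min(\epsilon/2,r_1-r_0)$ and $k\in C^\infty[-\ell,\ell]$. On $\{r\geq0,\ \abs s+r\leq\ell\}\times U$ define
$$
Y(s,r,y)=A(s+\ell,r,y)+\int_{-\ell}^{s-r}k(\tau)A(s-\tau,r,y)\,d\tau.
$$
All the arguments lie in the domain of $A$. Differentiating, and using $\Box A=0$, we find
$$
\Box Y=k(s-r)\Big(2(A_s+A_r)+\frac{\theta'}\theta A\Big)(r,r,y).
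$$
This vanishes because $A(r,r,y)=\theta^{-1/2}$. On $r=0$, the functions $Y$ and $Y_r$ do not depend on $y$.

We choose $k$ so that
\begin{equation}\label{match}
(Y_s-Y_r)(s,0,y)=(Y_s+Y_r)(-s,0,y),\qquad\abs s\leq\ell.
\end{equation}
With $\gamma_\pm=\alpha'\pm\beta$, this is the integral equation
\begin{multline*}
2\alpha(0)k(s)+\int_{-\ell}^sk(\tau)\gamma_-(s-\tau)\,d\tau-\int_{-\ell}^{-s}k(\tau)\gamma_+(-s-\tau)\,d\tau\\
=\gamma_+(\ell-s)-\gamma_-(\ell+s),
\end{multline*}
in which $y$ does not appear. If $\ell(\norm{\gamma_+}_\infty+\norm{\gamma_-}_\infty)<\alpha(0)$, the contraction principle gives a continuous solution $k$. The equation shows that $k\in C^j$ implies $k\in C^{j+1}$, so $k$ is smooth.

Put $Z(s,r,y)=Y(s,r,y)+Y(-s,r,y)$. Then $\Box Z=0$, and \eqref{match} says that $Z_s=Z_r$ on $r=0$. But $Z_s$ is odd in $s$ and $Z_r$ is even, so both vanish on $r=0$. As $Z(s,0,y)$ is also independent of $y$, it equals a constant $C_\ell$. Lemma \ref{uc}, applied to $Z-C_\ell$, gives $Z\equiv C_\ell$. At the vertex $(s,r)=(0,\ell)$ the integral in $Y$ disappears, and we obtain
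$$
C_\ell=Z(0,\ell,y)=2A(\ell,\ell,y)=2\,\theta(\ell,y)^{-1/2}\qquad\text{for all }y\in U.
$$
This holds for every sufficiently small $\ell>0$, contradicting the maximality of $r_0$. Claim 2 is proved, and the two claims give Step 2.

\subsection{Proof of Step 3}

By Step 2 there are smooth functions $\theta(r)$ on $[0,R)$ and $w^h(s,r)$ on $\R\times[0,R)$ such that, on $\reg$, the density is $\theta(\rho)$ and
\begin{equation}\label{radialwave}
W^h(s,x)=w^h(s,\rho(x)).
\end{equation}
Since $\reg$ is dense, \eqref{radialwave} holds on all of $\{\rho<R\}$.

Fix $r\in(0,R)$ and $y$ with $c(y)>r$, and apply Lemma \ref{front} near $y$. Choose $h$ with $h'(\epsilon)=1$ and $\int\abs{h'}$ small. Then \eqref{convr} gives $\bd_rw^h(r+\epsilon,r)\ne0$. So $w^h(r+\epsilon,\cdot)$ has a smooth inverse near $r$. As $W^h$ is smooth and $\rho$ is continuous, \eqref{radialwave} shows that $\rho$ is smooth near every point of $\rho^{-1}(r)$.

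Thus $\rho$ is smooth on $\{\rho<R\}$, with unit gradient. The integral curves of $\nabla\rho$ which start on the boundary are the normal geodesics, and $\rho$ is the arc length along them. By completeness they are defined on $[0,R)$. Hence $c\equiv R$.

\subsection{Proof of Step 4}

As in \cite{Wa} and \cite{S2}, we compare the rank of the focal map with the Hessian of a radial function. By Step 3, the focal map $\Phi_R=\Phi(R,\cdot)$ sends $\bd\Omega$ onto $P$, and $\reg=\Omega\setminus P$.

\medskip
\noindent{\it The focal map has constant rank.} Fix $y$, and let $d=\dim\ker d\Phi_R(y)$. Take an orthonormal basis $(e_i)$ of $T_y\bd\Omega$ whose first $d$ vectors span this kernel. The Jacobi fields $J_i(r)=d\Phi(r,\cdot)e_i$ have determinant $\theta(r)$ and satisfy $\scal{J_i'}{J_j}=\scal{J_i}{J_j'}$. So the independent vectors $J_1'(R),\dots,J_d'(R)$ are orthogonal to the independent vectors $J_{d+1}(R),\dots,J_{n-1}(R)$. Therefore
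\begin{equation}\label{order}
\theta(r)=C(R-r)^d(1+o(1))\qquad\text{as }r\to R,
\end{equation}
with $C>0$. Since $\theta$ is radial, $d$ does not depend on $y$.

\medskip
\noindent{\it $P$ is a submanifold.} Define the Lipschitz function
$$
F(x)=(d+1)\int_{\rho(x)}^R\frac1{\theta(r)}\int_r^R\theta(\tau)\,d\tau\,dr.
$$
For a test function $\phi$ supported in the interior, integration by parts in $r$ gives
$$
\int_\Omega\scal{\nabla F}{\nabla\phi}=-(d+1)\int_{\bd\Omega}\int_0^R\Big(\int_r^R\theta\Big)\bd_r\phi\,dr\,dy=-(d+1)\int_\Omega\phi.
$$
So $\Delta F=-(d+1)$ weakly, and $F$ is smooth. It is nonnegative and vanishes exactly on $P$. By \eqref{order}, both $2F$ and $\abs{\nabla F}^2$ equal $(R-\rho)^2(1+o(1))$ as $\rho\to R$.

Let $S$ be the Hessian of $F$ at $p=\Phi_R(y)$. Comparing second order terms gives $\abs{SX}^2=\scal{SX}X$ for all $X$, that is, $S^2=S$. As $\operatorname{tr}S=d+1$, $S$ is a projection of rank $d+1$. In suitable normal coordinates at $p$, the equations $\bd_1F=\dots=\bd_{d+1}F=0$ therefore define, near $p$, a submanifold $P'$ of dimension $n-1-d$. It contains $P$ near $p$, since $\nabla F=0$ on $P$.

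Near $y$, the map $\Phi_R$ takes values in $P'$ and has rank $\dim P'$. So its image contains a neighborhood of $p$ in $P'$. Thus $P=P'$ near $p$, and the closed set $P$ is an embedded submanifold.

\medskip
\noindent{\it $\Omega$ is a tube.} By the Gauss lemma, $\sigma(y)=-\bd_r\Phi(R,y)$ defines a smooth map from $\bd\Omega$ to the unit normal bundle of $P$. It satisfies
\begin{equation}\label{reverse}
\exp(\tau\sigma(y))=\Phi(R-\tau,y),\qquad0\leq\tau\leq R.
\end{equation}
Since $\rho$ is $1$-Lipschitz, each of these geodesics minimizes the distance to $P$. In particular $\dist(\cdot,P)=R-\rho$.

Let $\xi$ be a unit normal vector to $P$ and let $\delta>0$ be small. The point $\exp(\delta\xi)$ has a unique shortest path to $P$, and it lies on one of the geodesics \eqref{reverse}. Hence $\xi=\sigma(y)$ for some $y$. So $\sigma$ is a diffeomorphism, with inverse $\xi\mapsto\exp(R\xi)$.

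By \eqref{reverse}, the normal exponential map is a bijection from the closed disc bundle of radius $R$ onto $\Omega$, and a local diffeomorphism off the zero section. Along the zero section it is always a local diffeomorphism. Finally, $P$ is connected because it is a retract of $\Omega$, and the equidistants have constant mean curvature because $\theta$ is radial. This completes the proof of Theorem \ref{main}.

\section{Constant flow at a set of times}\label{timesec}

\subsection{Proof of Theorem \ref{times}, part a)}

Let $\psi\in C^\infty(\bd\Omega)$ have zero mean, and let $f$ be its harmonic extension. Let $\lambda_1<\lambda_2<\cdots$ be the distinct Dirichlet eigenvalues. By \eqref{green},
$$
F(t):=\int_{\bd\Omega}\psi\,\bd_\nu u_t=\int_\Omega f\Delta u_t=\sum_jc_j\lambda_je^{-\lambda_jt},\qquad\sum_j\abs{c_j}\leq\norm f_{L^2}\norm1_{L^2}.
$$
So $F$ is holomorphic for $\re t>0$, with $\abs{F(t)}\leq C/\re t$, and it vanishes on $T$. By Theorem \ref{main}, it suffices to show that $F\equiv0$.

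If $T$ accumulates in $(0,\infty]$ we argue as in \cite{CP}. For a finite accumulation point, use the identity theorem. If $T$ is unbounded, a first nonzero term of the series would dominate for large $t$, which is impossible.

Otherwise $T$ is a sequence $t_k\to0$ with $\sum t_k=\infty$. On the disc $\abs{t-\frac12}<\frac12$ we have $\abs t^2<\re t$, so $t^2F(t)$ is bounded there. For large $k$, the zero $t_k$ lies at distance $t_k$ from the boundary circle. The Blaschke condition fails, and hence $F\equiv0$.

\subsection{Reduction of part b) to one dimension}

Let $\mu=1$ if $n\geq3$, and $\mu=0$ if $n=2$. Let $b$ be a continuous function on $[0,2]$ which vanishes on $[1,2]$, with $\abs b\leq\frac12$. On $L^2([0,2],\R^2)$ consider
$$
H_b=-\frac{d^2}{dr^2}+Q,\qquad Q=\begin{pmatrix}0&b\\b&\mu\end{pmatrix},\qquad f(0)=0,\quad f_1'(2)=f_2(2)=0.
$$
This operator is self-adjoint, and $H_b\geq(\pi/4)^2-\frac12>0$. Let $m$ and $\tilde m$ be the solutions of $f''=Qf$ which satisfy the conditions at $r=2$, with $m(0)=(1,0)$ and $\tilde m(0)=(0,1)$. They depend continuously on $b$, and $m\equiv(1,0)$ if $b=0$. Put
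$$
F_b(t)=(e^{-tH_b}m)_2'(0).
$$

\begin{prop}\label{realize}
Let $b\not\equiv0$ be smooth, with $\norm b_\infty$ small. There is a compact $n$-manifold, not an isoparametric tube, whose heat flow is constant at every time $t$ with $F_b(t)=0$. Its boundary is connected if $n\geq3$.
\end{prop}

\begin{proof}
Let $f=e^{-tH_b}m$. Extend $m_1,f_1$ evenly and $b,m_2,f_2$ oddly across $r=2$. The extensions are smooth on $[0,4]$ and satisfy the same differential equations.

Let $n\geq3$. On $[0,4]\times(\R/2\pi{\bf Z})^{n-1}$ put
$$
\phi=\sqrt2\cos y_1,\qquad\omega=m_1+m_2\phi,\qquad a=1-\tfrac12b\phi.
$$
For small $b$, the functions $\omega$ and $a$ are positive. The free involution $(r,y_1)\mapsto(4-r,y_1+\pi)$ preserves the metric
$$
g=dr^2+a^{-1}dy_1^2+a\,\omega^4dy_2^2+\sum_{i\geq3}dy_i^2.
$$
Let $\Omega$ be the quotient. Its boundary is a single torus, and $\theta=\omega^2$ for $0\leq r<2$.

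Consider $\mathcal H=-\bd_r^2-\bd_{y_1}a\,\bd_{y_1}+b\phi$. From $\phi''=-\phi$ and $(\phi^2)''=4-4\phi^2$ we get
$$
-\bd_{y_1}(a\phi')+b\phi^2=\phi+b.
$$
So $\mathcal H$ acts on functions $v_1(r)+v_2(r)\phi$ as $-d^2/dr^2+Q$ acts on $(v_1,v_2)$. In particular $\mathcal H\omega=0$, and consequently $\Delta v=\omega^{-1}\mathcal H(\omega v)$ for every function $v(r,y_1)$. The temperature of $\Omega$ is therefore $(f_1+f_2\phi)/\omega$. Its heat flow is $f_1'(t,0)+F_b(t)\phi$.

If $n=2$, take $\omega=m_1+m_2$, which solves $\omega''=b\omega$, and let $\Omega=[0,4]\times\sphere1$ with $g=dr^2+\omega^4dy^2$. The temperature is $(f_1+f_2)/\omega$. The heat flows on the two boundary circles are $f_1'(t,0)\pm F_b(t)$, and the densities seen from them are $(m_1\pm m_2)^2$.

In both cases, a radial density would force $m_2\equiv0$. Then $bm_1\equiv0$, and so $b\equiv0$.
\end{proof}

To study $F_b$ we use the function
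$$
J_b(s)=\scal{\cos(s\sqrt{H_b})\,m}{\tilde m}.
$$
It is bounded uniformly in $(b,s)$, and continuous in $b$ by Duhamel's formula. Conjugation by $\operatorname{diag}(1,-1)$ shows that $J_{-b}=-J_b$.

Integration by parts gives $f_2'(0)=\scal{H_bf}{\tilde m}$ for $f$ in the domain of $H_b$. Hence $F_b(t)=-\frac d{dt}\scal{e^{-tH_b}m}{\tilde m}$. Since $e^{-tH_b}=(\pi t)^{-1/2}\int_0^\infty e^{-s^2/4t}\cos(s\sqrt{H_b})\,ds$, we obtain
\begin{equation}\label{kannai}
\sqrt{\pi t}\,F_b(t)=-\int_0^\infty J_b(s)\,\bd_s^2e^{-zs^2}\,ds,\qquad z=\frac1{4t}.
\end{equation}
The next lemma, proved in Appendix \ref{appJ}, identifies the least regular part of $J_b$.

\begin{lemma}\label{smoothing}
$J_b\in C^3[0,2]$ and $J_b'(0)=0$. If $b\in C^j$, $j\geq0$, then $J_b'''(s)+\frac12b(s/2)$ belongs to $C^{j+1}[0,2]$. The $C^1$ norm of this function, and $\abs{J_b''(0)}$, are bounded independently of $b$.
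\end{lemma}

\subsection{Proof of Theorem \ref{times}, part b)}

After enlarging $T$, we may assume that it is an infinite decreasing sequence $(t_k)$ with finite sum. Put $z_k=1/(4t_k)$. Let $\gamma$ be the positively oriented boundary of the sector $\abs{\arg z}\leq\pi/4$. Summability enters through the following lemma, proved in Appendix \ref{appE}.

\begin{lemma}\label{entire}
There are $k_0\geq1$ and a real function $\eta\in C^\infty(\R)$, supported in $[0,1]$, such that $E(z)=\int_0^1e^{-zx}\eta(x)\,dx$ vanishes at $z_k$ for all $k>k_0$ and satisfies $\abs{E(\zeta)}\geq e^{-\abs\zeta/4}$ on $\gamma$.
\end{lemma}

Let $X$ be the Banach space of $C^1$ functions on $[0,\infty)$ which vanish on $[2,\infty)$. Let $B$ be a small closed ball centered at $0\in X$. To $p\in B$ associate $b(r)=2p'(2r)$. By Proposition \ref{realize}, it suffices to find a smooth nonzero $p\in B$ with $F_b(t_k)=0$ for all $k$.

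\medskip
\noindent{\it Splitting the flow.} Fix a smooth cutoff $\chi$, equal to $1$ on $[0,1]$ and supported in $[0,2)$. Integration by parts turns \eqref{kannai} into
\begin{equation}\label{splitF}
\sqrt{\pi t}\,F_b(t)=\int_0^\infty e^{-zs^2}\big(p+N(p)\big)\,ds+G_p(z),
\end{equation}
where
$$
N(p)=-(\chi J_b)''-\chi p,\qquad G_p(z)=-\int_1^\infty(1-\chi)\big(J_b\,\bd_s^2e^{-zs^2}+p\,e^{-zs^2}\big)\,ds.
$$
Note that $p'(s)=\frac12b(s/2)$. By Lemma \ref{smoothing}, $N(B)$ is bounded in $C^2$, and
\begin{equation}\label{gain}
p\in C^j\ \Longrightarrow\ N(p)\in C^{j+1}\qquad(j\geq1).
\end{equation}
The map $N$ is continuous into distributions. By the Arzel\`a--Ascoli theorem, $N:B\to X$ is therefore continuous and compact. The function $G_p$ is holomorphic for $\re z>0$. In the sector it satisfies $\abs{G_p(z)}\leq Ce^{-\abs z/2}$, uniformly in $p$.

\medskip
\noindent{\it Replacing the remainder.} For $x\geq0$ define the real function
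$$
g_p(x)=-\frac1{2\pi i}\int_\gamma\frac{G_p(\zeta)}{E(\zeta)}\int_0^\infty\eta(x+\xi)e^{-\zeta\xi}\,d\xi\,d\zeta.
$$
It is smooth and vanishes for $x\geq1$, and each of its derivatives is bounded uniformly in $p$. We have
$$
\int_0^\infty e^{-zx}\int_0^\infty\eta(x+\xi)e^{-\zeta\xi}\,d\xi\,dx=\frac{E(\zeta)-E(z)}{z-\zeta}.
$$
Put $M(p)(s)=2s\,g_p(s^2)$. For $k>k_0$, Cauchy's formula gives
\begin{equation}\label{interp}
\int_0^\infty e^{-z_ks^2}M(p)\,ds=\frac1{2\pi i}\int_\gamma\frac{G_p(\zeta)}{\zeta-z_k}\,d\zeta=G_p(z_k).
\end{equation}
The map $M:B\to X$ is compact, and continuous by dominated convergence. Both $M$ and $N$ are odd.

\medskip
\noindent{\it A Borsuk argument.} For $0\leq j\leq k_0$ let $p_j(s)=2s\,\eta^{(j)}(s^2)$. Then
\begin{equation}\label{null}
\int_0^\infty e^{-zs^2}p_j\,ds=z^jE(z),
\end{equation}
so the $p_j$ are linearly independent. Let $\Pi$ be a bounded projection of $X$ onto their span, and define
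$$
\Psi(p)=(I-\Pi)\big(p+N(p)+M(p)\big)+\sum_{k=1}^{k_0}F_b(t_k)\,p_k.
$$
This is an odd, continuous, compact perturbation of the identity. By Borsuk's theorem \cite[\S8]{De}, if such a map has no zero on $\bd B$, its Leray--Schauder degree is odd, and so its image contains a neighborhood of $0$. But the image of $\Psi$ contains no nonzero multiple of $p_0$. Hence $\Psi(p)=0$ for some $p\in\bd B$.

For this $p$ we have $F_b(t_k)=0$ when $k\leq k_0$, and $p+N(p)+M(p)$ is a linear combination of the $p_j$. By \eqref{gain} and induction, $p$ is smooth. By \eqref{splitF}, \eqref{interp} and \eqref{null}, $F_b(t_k)=0$ also for $k>k_0$. This completes the proof.

\section{Constant flow on part of the boundary}\label{partsec}

To prove Theorem \ref{partial} we change a product metric in a small region, without changing the temperature outside that region. The tool is a transmutation operator of Gelfand--Levitan type \cite{GL}, whose kernel depends on a tangential variable. The kernel is constructed in Appendix \ref{appK}.

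\begin{lemma}\label{kernel}
There is a smooth function $K(s,r,y)$ on $\{0\leq r\leq s\leq1\}\times\R$, with $\abs K\leq\frac12$ and supported in $\{r\leq\frac34,\ \abs y\leq2\}$, such that
$$
K_{ss}-K_{rr}-K_{yy}+qK=0,\qquad K|_{r=0}=0,\qquad K_s|_{s=1}=0,
$$
where $q(r,y)=-2\frac d{dr}K(r,r,y)$, and $q\not\equiv0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{partial}]
For $v\in C^\infty[0,1]$ put
$$
\mathcal Kv(r,y)=v(r)+\int_r^1K(s,r,y)v(s)\,ds.
$$
If $v'(1)=0$, two integrations by parts in $s$ give
\begin{equation}\label{intertwine}
(-\bd_r^2-\bd_y^2+q)\mathcal Kv=-\mathcal K(v'').
\end{equation}
Indeed, the terms at $s=1$ vanish, and those at $s=r$ add up to $(q+2\frac d{dr}K(r,r,y))v(r)=0$.

Let $\omega=\mathcal K1\geq\frac12$. By \eqref{intertwine}, $\omega_{rr}+\omega_{yy}=q\omega$, so $\omega\not\equiv1$. On the other hand, $\omega=1$ where $r=0$, $r\geq\frac34$ or $\abs y\geq2$.

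Write $\Omega$ as the quotient of $[0,2]\times\sphere{n-1}$ by $(r,x)\mapsto(2-r,-x)$. Embed a cylinder $C=[-3,3]\times\sphere{n-2}$ in $D$, disjoint from $-C$. Choose a metric $g_0$ on $\sphere{n-1}$ which is invariant under the antipodal map and equals $dy^2+g_{\sphere{n-2}}$ on $C$. The temperature of $(\Omega,dr^2+g_0)$ is the temperature $v_t(r)$ of the interval $[0,2]$, and $v_t'(1)=0$.

On $[0,1)\times C$, replace the metric and the temperature by
$$
g=dr^2+dy^2+\omega^{4/(n-2)}g_{\sphere{n-2}},\qquad u_t=\omega^{-1}\mathcal Kv_t,
$$
and leave them unchanged elsewhere. Both remain smooth, because of the support of $K$. On functions $f(r,y)$ we have $\Delta f=\omega^{-1}(-\bd_r^2-\bd_y^2+q)(\omega f)$. So $u$ solves the heat equation, by \eqref{intertwine}. It is bounded, vanishes on the boundary, and has initial value $\omega^{-1}\mathcal K1=1$.

Thus $u$ is the temperature of $(\Omega,g)$, and its heat flow equals $v_t'(0)$ on $\bd\Omega\setminus D$. The density is $\omega^2$ over $C$ and $1$ elsewhere. It is not radial, so $\Omega$ is not an isoparametric tube.
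\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{front}}\label{appfront}

This is the classical progressing wave construction. On $\reg$ put $a_0=\theta^{-1/2}$, and define $a_j$ for $j\geq1$ by
$$
\Big(2\bd_r+\frac{\theta'}\theta\Big)a_j=-\Delta a_{j-1},\qquad a_j|_{r=0}=0.
$$
Then $\sum a_j(s-\rho)^j/j!$ is a formal solution of the wave equation. Let $\chi\in C_c^\infty(\reg)$ equal $1$ near the compact set $\Lambda=\Phi([0,r_1]\times\bar U)$. By Borel's lemma there is a smooth function $a(s,x)$, defined for $x$ near $\supp\chi$, with this Taylor series along $s=\rho$ and with $a=1$ on the boundary.

Let $a_+$ equal $a$ for $s\geq\rho$, and $0$ for $s<\rho$. Since $(2\bd_r+\theta'/\theta)a_0=0$, the distribution $\Box a_+$ has no singular part on $s=\rho$. Since $\Box a$ vanishes there to infinite order, $\Box a_+$ is smooth.

Let $a_*$ be the smooth solution of $\Box a_*=-\chi\Box a_+$ with zero initial and boundary data. By finite speed of propagation, $a_*=0$ for $s\leq\rho$. Put $A=a+a_*$. For $x\in\Lambda$ and $s\geq\rho$ we have $\Box A=0$, and $A=\theta^{-1/2}$ on $s=\rho$.

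The time convolution $h'*(\chi a_++a_*)$ is smooth, and over $\Lambda$ it equals the right-hand side of \eqref{conv}. Its difference from $W^h$ solves a wave equation whose source and boundary data are supported in
$$
\{(s',x'):s'\geq\rho(x'),\ x'\in\Sigma\},\qquad\Sigma=\supp(1-\chi).
$$
So the difference vanishes at $(s,x)$ whenever
$$
s-\rho(x)<\delta(x):=\min_{x'\in\Sigma}\big(\rho(x')+\dist(x',x)-\rho(x)\big).
$$
The minimum exists by completeness, and $\delta$ is continuous and nonnegative. If $\delta(x)=0$ for some $x\in\Lambda$, then a point of $\Sigma$ lies on the unique shortest path from $x$ to the boundary. This is impossible, as that path is contained in $\Lambda$. Any positive $\epsilon<\min_\Lambda\delta$ has the required property.

\subsection{Proof of Lemma \ref{uc}}\label{appuc}

Extend $g_r$ smoothly to small negative $r$, and extend $Z$ by zero. The equation gives $Z_{rr}=0$ on $r=0$, so the extension is a $C^2$ solution. Fix $y_0\in U$, a coordinate ball around it, and $\delta>0$. Put
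$$
\varphi=r+\sqrt{s^2+\delta^2}+L\abs{y-y_0}^2.
$$
For large $L$, the set $\{r\geq0,\ \varphi\leq\ell\}$ is compact and lies in the interior of the domain of the extension.

Suppose that this set meets $\supp Z$. Then $\varphi|_{\supp Z}$ attains its minimum at a point of it. Near that point, $Z$ vanishes on one side of a level set of $\varphi$. Since $\abs{\bd_s\varphi}<1\leq\abs{\nabla\varphi}$, Theorem \ref{tataru} says that the point is not in $\supp Z$, a contradiction.

Letting $\delta\to0$ gives $Z(s,r,y_0)=0$ for $\abs s+r<\ell$. The lemma follows by continuity.

\subsection{Proof of Lemma \ref{smoothing}}\label{appJ}

On the triangle $0\leq r\leq s\leq2$ use the coordinates $\alpha=(s+r)/2$ and $\beta=(s-r)/2$. With $e=(1,0)$, consider the Volterra equations
$$
W=e-\mathcal IW,\qquad V=-\frac12\int_\beta^\alpha Q(\tau)e\,d\tau-\mathcal IV,
$$
where
$$
\mathcal IV(\alpha,\beta)=\int_\beta^\alpha\int_0^\beta Q(\alpha'-\beta')V(\alpha',\beta')\,d\beta'\,d\alpha'.
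$$
Iteration gives unique continuous solutions, which are uniformly bounded and depend continuously on $b$. The operator $\mathcal I$ gains one derivative over its integrand. Hence $b\in C^j$ implies $W,V\in C^{j+1}$, and the $C^1$ norms are bounded uniformly in $b$.

Suppose first that $b$ is smooth, and return to the variables $(s,r)$. Then $W_{ss}-W_{rr}+QW=0$, with $W=e$ on $r=0$ and on $r=s$. Also $W_s=V$, since both solve this equation with the same values on those two sides. If $-f''+Qf=\lambda f$, integration by parts gives
\begin{equation}\label{test}
\Big(\frac{d^2}{ds^2}+\lambda\Big)\int_0^sW\cdot f\,dr=f_1'(0)-W_r(s,0)\cdot f(0).
\end{equation}
At $s=0$ the integral vanishes, and its derivative is $f_1(0)$.

For an eigenfunction $f$ of $H_b$, the right-hand side of \eqref{test} is $\lambda\scal mf$. It follows that $W(s,\cdot)$, extended by zero to $r>s$, equals $m-\cos(s\sqrt{H_b})m$. Now take $f=\tilde m$ and $\lambda=0$, and compute $W_r(s,0)$ from the Volterra equation. We get $J_b'(0)=0$ and
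\begin{align*}
-J_b''(s)&=\tilde m_1'(0)+\int_0^{s/2}\big(Q(r)W(s-r,r)\big)_2\,dr,\\
-J_b'''(s)&=\tfrac12b(s/2)+\int_0^{s/2}\big(Q(r)V(s-r,r)\big)_2\,dr.
\end{align*}
These identities extend to continuous $b$ by uniform approximation. If $Q\in C^j$ and $V\in C^{j+1}$, the last integral is a $C^{j+1}$ function of $s$. All the assertions follow.

\subsection{Proof of Lemma \ref{entire}}\label{appE}

We use an infinite product of a type familiar from M\"untz theory; compare \cite{LK}. Put
$$
\kappa(w)=(1-w)\Big(\frac{1-e^{-4w}}{4w}\Big)^2,\qquad E(z)=\prod_{k>k_0}\kappa(z/z_k),\qquad\delta=\sum_{k>k_0}\frac1{z_k}.
$$
The product converges locally uniformly, and vanishes at each $z_k$ with $k>k_0$. Its $k$-th factor is the Laplace transform of a real function supported in $[0,8/z_k]$.

The inequality $\sin^2x\leq x^2/(1+x^2/3)$ gives $\abs{\kappa(i\tau)}\leq(1+\tau^2)^{-1/2}$ for real $\tau$. So $E$ decays faster than any power on the imaginary axis, and the partial products converge there in $L^1$. By Fourier inversion, $E$ is the Laplace transform of a real smooth function $\eta$ supported in $[0,8\delta]$.

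On $\gamma$, the function $\kappa$ has no zeros, equals $1$ at the origin, and is comparable to $\abs w^{-1}$ at infinity. Thus $\abs{\kappa(w)}\geq e^{-C\abs w}$ on $\gamma$ for an absolute constant $C$, and $\abs{E(\zeta)}\geq e^{-C\delta\abs\zeta}$ there. Choose $k_0$ so that $8\delta\leq1$ and $C\delta\leq\frac14$.

\subsection{Proof of Lemma \ref{kernel}}\label{appK}

Let $\mathcal T=\{0\leq r\leq s\leq1\}$ and $\Box_0=\bd_s^2-\bd_r^2-\bd_y^2$. We regard functions of $(s,r,y)$ as functions on $\mathcal T$ with values in the algebra $H^1=H^1(\R_y)$. Let $\mathcal E$ be the Banach space of those $K\in C(\mathcal T;H^1)$ for which $q[K]=-2\frac d{dr}K(r,r)$ lies in $L^2((0,1);H^1)$, with norm
$$
\norm K=\sup_{\mathcal T}\norm{K(s,r)}_{H^1}+\norm{q[K]}_{L^2((0,1);H^1)}.
$$

\noindent{\it The linear problem.} Let $K$ be smooth, compactly supported in $y$, and zero on $r=0$. Its energy $e(s)=\frac12\int_0^s\int_\R(K_s^2+K_r^2+K_y^2)\,dy\,dr$ satisfies
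\begin{equation}\label{energy}
e'(s)=\int_0^s\int_\R K_s\,\Box_0K\,dy\,dr+\frac12\int_\R\big((K_s+K_r)^2+K_y^2\big)(s,s,y)\,dy.
\end{equation}
For a test function $G$ supported in the interior of $\mathcal T\times\R$, let $\mathcal SG$ solve $\Box_0K=G$ with $K|_{r=0}=0$ and zero Cauchy data at $s=1$. It is obtained by odd reflection in $r$. Apply \eqref{energy} to $K$ and $K_y$, and integrate backwards from $s=1$. This bounds both the energies and the terms on $r=s$. Since $K|_{r=0}=0$, it yields
$$
\norm{\mathcal SG}\leq C\norm G_{L^2(\mathcal T;H^1)}.
$$
So $\mathcal S$ extends to a bounded operator $L^2(\mathcal T;H^1)\to\mathcal E$. Consequently $(K,K')\mapsto\mathcal S(q[K]K')$ is a bounded bilinear map on $\mathcal E$.

\medskip
\noindent{\it Existence.} Fix a nonzero $f\in C_c^\infty((0,\frac12)\times(-1,1))$. Let $K_0$ solve $\Box_0K_0=0$ with $K_0|_{r=0}=0$ and Cauchy data $(f,0)$ at $s=1$. For small $\epsilon>0$, the contraction principle gives a unique small solution of
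\begin{equation}\label{fixed}
K+\mathcal S(q[K]K)=\epsilon K_0,
\end{equation}
and $\norm K=O(\epsilon)$. By finite speed of propagation, all the Picard iterates are supported in
$$
\{\dist((r,y),\supp f)\leq1-s\},
$$
and hence so is $K$. Since $r\leq s$, we have $r\leq\frac34$ and $\abs y\leq2$ on this set. Also, $K$ vanishes near $(s,r)=(1,0)$.

Put $q=q[K]$. If $q\equiv0$, then $K=\epsilon K_0$ vanishes on $r=s$. Then \eqref{energy} gives $e(1)=e(0)=0$, which contradicts $f\neq0$.

\medskip
\noindent{\it Smoothness.} By the inverse function theorem, the small solution of \eqref{fixed} depends smoothly on the right-hand side. The left-hand side commutes with translations in $y$, and the translates of $K_0$ form a smooth curve in $\mathcal E$. Hence $\bd_y^jK\in\mathcal E$ for all $j$. From now on, functions take their values in $\bigcap_jH^j(\R_y)$.

We have $K_{ss}-K_{rr}=G$, where $G=K_{yy}-qK$. Extend $K$, $G$ and $f$ oddly in $r$, and put $r_\pm=r\mp(1-s)$. D'Alembert's formula gives, on $\mathcal T$,
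$$
(K_s\pm K_r)(s,r)=\pm\epsilon f_r(r_\pm)\mp\int_{r_\pm}^rG\big(s\pm(r-r'),r'\big)\,dr'.
$$
The right-hand side is continuous, so $K\in C^1(\mathcal T)$ and $q\in C^0[0,1]$.

Suppose that $K\in C^j(\mathcal T)$ for some $j\geq1$, so that $q\in C^{j-1}[0,1]$. In the integral, $q$ occurs only as $q(\abs{r'})$. Thus a differentiation in $s$ or $r$ either falls on the first variable of $K$ and $K_{yy}$, or produces an endpoint term. The reflection causes no loss of regularity at $r_+=0$, because $G$ vanishes near $(1,0)$. Hence the right-hand side is $C^j$, and $K\in C^{j+1}(\mathcal T)$. By induction, $K$ is smooth.

\end{document}
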